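\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The critical exponential rate for a Minkowski-curvature equation]{Positive solutions for a Minkowski-curvature equation with indefinite weight: the critical exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study positive solutions of
\[
\operatorname{div}\biggl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\biggr)+\lambda a(x)g(u)=0
\]
in any dimension, with periodic conditions or with Neumann conditions on a convex domain. The weight changes sign and has negative mean, and $g$ is superlinear at zero. We show that solvability for every $\lambda>0$ is governed by the least Lipschitz constant $\kappa_a$ of a function $v$ with $\int ae^v\geq0$. For instance, when $g(u)=u^pe^{\mu u}$ with $p>1$, it holds if and only if $\mu\geq\kappa_a$. For eventually monotone nonlinearities, we determine exactly which orders of magnitude force solvability. The proof uses an order-preserving descent scheme and needs neither a priori bounds nor the Palais--Smale condition.
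\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This paper deals with positive solutions of the equation
\begin{equation}\label{eq-main}
\operatorname{div}\biggl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\biggr)+\lambda a(x)g(u)=0\quad\text{in }\Omega,
\end{equation}
where $\lambda>0$, the weight $a$ changes sign and has negative mean, and $g$ is positive on $(0,+\infty)$ and superlinear at zero. The set $\Omega$ has dimension $N\geq1$. It is either a flat torus (the periodic problem) or a bounded convex domain of $\R^N$, in which case the Neumann condition is imposed.

For $N=1$ and $g(u)=u^p$ with $p>1$, Boscaggin and Feltrin \cite{BF1} found two positive periodic solutions for $\lambda$ large and none for $\lambda$ small. Pairs of Neumann solutions for $\lambda$ large were obtained in \cite{BF2} in the radial case, and by Ziegele \cite{Zi} on convex domains, by means of a regularity theorem of Maniscalco \cite{Ma}.

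Boscaggin, Feltrin and Zanolin \cite{BFZ} discovered that the restriction on $\lambda$ disappears if $g$ grows fast enough. In their main theorem $N=1$, and the weight is bounded, positive on finitely many intervals $I_i^+$ and non-positive elsewhere. The function $g$ is superlinear and regularly oscillating at zero, is eventually non-decreasing, and satisfies
\begin{equation}\label{eq-SE}
\liminf_{u\to+\infty}\frac{g(u)}{G(u)}>K:=\frac{\|a^-\|_\infty}{\min_iA_i},\qquad G(u)=\int_0^ug.
\end{equation}
Here $A_i$ is the least mass of $a$ on a subinterval of $I_i^+$ of length $|I_i^+|/4$. Their numerical experiments suggest that $K$ is far from optimal. Xiao \cite{Xi} has recently extended the theorem to radial solutions in a ball, with a constant of the same type. For radial weights with one change of sign and a family of exponential nonlinearities, a version of that preprint also gives a necessary and sufficient integral condition, including the critical case.

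Our aim is to find the exact threshold for an arbitrary weight, without symmetry and in every dimension. It turns out to be
\begin{equation}\label{def-kappa}
\kappa_a=\min\biggl\{\Lip(v)\colon v \text{ Lipschitz on }\overline\Omega,\ \int_\Omega a\,e^{v}\geq0\biggr\}\in(0,+\infty),
\end{equation}
where $\Lip(v)=\|\nabla v\|_\infty$ is the Lipschitz constant. We postpone the general statements to Section~\ref{section-2} and give here a model case.

\begin{theorem}\label{th-intro}
Let $a\in L^\infty(\Omega)$ change sign and satisfy $\int_\Omega a<0$. Let $g(u)=u^pe^{\mu u}$ with $p>1$ and $\mu\in\R$. Then \eqref{eq-main} has a positive solution for every $\lambda>0$ if and only if $\mu\geq\kappa_a$.
\end{theorem}

For the step weight of \cite[Figure~2]{BFZ}, condition \eqref{eq-SE} reads $\mu>40$, whereas $\kappa_a=\log10$. In general, we replace \eqref{eq-SE} by the requirement that $G(u)e^{-\kappa_au}$ be unbounded. We drop the nodal condition on $a$, as well as the monotonicity and the regular oscillation of $g$.

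The degree arguments of \cite{BFZ,Xi} rest on a bound for the solutions of a homotopy, obtained by following them across the nodal intervals of $a$. We use instead an iteration which lowers the energy and preserves the pointwise order. Its trajectories can be trapped near zero or at a large height. A connectedness argument gives a trajectory which is trapped in neither way, and the constraint $|\nabla u|\leq1$ makes this trajectory precompact. The trap at a large height is built from an extremal function of \eqref{def-kappa}.

Section~\ref{section-2} contains the statements and compares them with earlier results. The proofs are in Section~\ref{section-3}.

\section{Statement of the main results}\label{section-2}

Let $\Omega$ be as above, with measure $|\Omega|$ and diameter $D$ (on the torus we use the geodesic distance). A \emph{solution} of \eqref{eq-main} is a function $u\geq0$ on $\overline\Omega$ such that $\Lip(u)<1$ and
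\begin{equation}\label{eq-weak}
\int_\Omega\frac{\nabla u\cdot\nabla\phi}{\sqrt{1-|\nabla u|^2}}=\lambda\int_\Omega a\,g(u)\phi\quad\text{for every Lipschitz function $\phi$ on $\overline\Omega$.}
\end{equation}
It is \emph{positive} if $u>0$ on $\overline\Omega$. For $N=1$ this is the notion used in \cite{BFZ}: the function $u'/\sqrt{1-(u')^2}$ is absolutely continuous, the equation holds a.e., and the boundary conditions hold pointwise.

On the weight we assume, throughout the paper,
\begin{itemize}
\item[$(a_+)$] \textit{$a\in L^1(\Omega)$ if $N=1$, $a\in L^\infty(\Omega)$ if $N\geq2$, and $a>0$ on a set of positive measure;}
\item[$(a_\#)$] $A:=-\int_\Omega a>0$.
\end{itemize}
Under these assumptions $\kappa_a$ is well defined (Lemma~\ref{lem-kappa}). The function $g\colon[0,+\infty)\to[0,+\infty)$ is always continuous, and we consider the conditions
\begin{itemize}
\item[$(g_*)$] \textit{$g(0)=0$ and $g(u)>0$ for $u>0$;}
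\item[$(g_0)$] \textit{$g(u)/u\to0$ as $u\to0^+$;}
\item[$(g_\nearrow)$] \textit{$g$ is non-decreasing on $[R,+\infty)$, for some $R\geq1$.}
\end{itemize}

Our existence theorem is the following.

\begin{theorem}\label{th-ex}
Let $g$ satisfy $(g_*)$ and $(g_0)$. Let $\lambda>0$ and suppose that, for some $0<s<t$,
\begin{equation}\label{eq-crit}
A\,e^{-\kappa_a(t-s)}\int_s^tg\ \geq\ \frac{|\Omega|}{\lambda}+\|a^-\|_1\int_s^{s+D}g.
\end{equation}
Then \eqref{eq-main} has a positive solution with $\min u\leq t+D$. In particular, there is a positive solution for every $\lambda>0$ if
\begin{itemize}
\item[$(g_\infty)$] $\displaystyle\sup_{1\leq s<t}\ \frac{e^{-\kappa_a(t-s)}\int_s^tg}{1+\int_s^{s+D}g}=+\infty$.
\end{itemize}
There is also a positive solution for every $\lambda>0$ if
\begin{itemize}
\item[$(g_\infty')$] $g(u)-\kappa_aG(u)\to+\infty$ as $u\to+\infty$.
\end{itemize}
\end{theorem}

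Taking $s=1$ in $(g_\infty)$, we obtain a pure growth condition.

\begin{corollary}\label{cor-growth}
Let $g$ satisfy $(g_*)$, $(g_0)$ and
\begin{equation}\label{eq-growth}
\limsup_{u\to+\infty}G(u)e^{-\kappa_au}=+\infty.
\end{equation}
Then \eqref{eq-main} has a positive solution for every $\lambda>0$.
\end{corollary}

The next result shows that \eqref{eq-growth} is optimal for each weight. Indeed, it applies when $g(u)=Ce^{\kappa_au}$ for large $u$, whatever the constant $C>0$.

\begin{theorem}\label{th-nonex}
Let $g$ be locally Lipschitz on $[0,+\infty)$ and satisfy $(g_*)$. If $g(u)e^{-\kappa_au}$ is non-increasing for large $u$, then \eqref{eq-main} has no positive solution for $\lambda>0$ small enough.
\end{theorem}

Theorem~\ref{th-intro} follows from Corollary~\ref{cor-growth} when $\mu\geq\kappa_a$, and from Theorem~\ref{th-nonex} when $\mu<\kappa_a$.

Under the monotonicity assumption of \cite{BFZ}, we obtain two necessary and sufficient conditions. We call $\tilde g$ \emph{comparable} with $g$ if $C^{-1}g\leq\tilde g\leq Cg$ on $[1,+\infty)$ for some $C\geq1$.

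\begin{theorem}\label{th-iff}
Let $g$ satisfy $(g_*)$, $(g_0)$ and $(g_\nearrow)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\sup_{1\leq s\leq t}\frac{g(t)e^{-\kappa_at}}{g(s)e^{-\kappa_as}}=+\infty$.
\item[(ii)] For every $\lambda>0$ and every continuous $\tilde g$ which is comparable with $g$ and satisfies $(g_*)$ and $(g_0)$, equation \eqref{eq-main} with $\tilde g$ in place of $g$ has a positive solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-all}
Let $g$ be locally Lipschitz on $[0,+\infty)$ and satisfy $(g_*)$, $(g_0)$ and $(g_\nearrow)$. Then \eqref{eq-main} has a positive solution for every $\lambda>0$ and every weight satisfying $(a_+)$ and $(a_\#)$ if and only if
\begin{equation}\label{eq-all}
\limsup_{u\to+\infty}\frac{g(u+1)}{g(u)}=+\infty.
\end{equation}
\end{theorem}

Condition \eqref{eq-all} holds for $e^{u^p}-1$ with $p>1$. It also holds for staircase functions which tend to infinity as slowly as we please.

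\begin{remark}[Comparison with \eqref{eq-SE}]\label{rem-compare}
In the setting of \cite{BFZ}, the function $v=-k\operatorname{dist}(\cdot,I_i^+)$ satisfies $\int_\Omega ae^v\geq4A_i-2\|a^-\|_\infty/k$. Hence
\[
\kappa_a\leq\frac{\|a^-\|_\infty}{2\max_iA_i}\leq\frac K2.
\]
Since \eqref{eq-SE} gives $G(u)\geq ce^{Ku}$ for large $u$ and some $c>0$, Corollary~\ref{cor-growth} contains \cite[Theorem~2.1]{BFZ}. The same computation with $r^{N-1}a(r)$ in place of $a$, together with Remark~\ref{rem-sym}, gives \cite[Theorem~1.1]{Xi}.
\end{remark}

\begin{remark}[Computation of $\kappa_a$]\label{rem-compute}
Consider the Neumann problem on $(0,T)$. For $k>0$, let $z_k$ solve
\[
z'+k|z|+a(x)=0,\qquad z(0)=0.
\]
If $\Lip(v)\leq k$, then $(z_ke^v)'\leq-ae^v$, with equality when $v'=k\operatorname{sign}z_k$. Therefore $\kappa_a=\min\{k>0\colon z_k(T)\leq0\}$.

Suppose next that $\Omega=(0,T)$, or that $\Omega$ is the ball of radius $T$ and $a$ is radial. Assume that $a(r)\geq0$ for $r<\tau$ and $a(r)\leq0$ for $r>\tau$. If $\Lip(v)\leq k$, then along each ray $a(r)e^{v(r)}\leq a(r)e^{v(\tau)+k(\tau-r)}$, with equality for $v=-kr$. Thus $\kappa_a$ is the least $k>0$ such that
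\[
\int_0^Ta(r)e^{-kr}r^{N-1}\,\mathrm dr\geq0;
\]
compare \cite{Xi}. If $N=1$, $a=1$ on $(0,1)$ and $a=-10$ on $(1,2)$, this integral equals $(1-e^{-k})(1-10e^{-k})/k$. So $\kappa_a=\log10\approx2.30$, in agreement with the blow-up of the upper branch in \cite[Figure~2]{BFZ}.
\end{remark}

\section{Proof of the main results}\label{section-3}

We first prove an existence principle which involves no growth condition (Section~\ref{section-3.1}). We deduce Theorem~\ref{th-ex} from it in Section~\ref{section-3.2}, and we prove the other theorems in Section~\ref{section-3.3}. In Sections~\ref{section-3.1} and~\ref{section-3.2} we take $\lambda=1$, which amounts to replacing $g$ by $\lambda g$. Integrals without a specified domain are over $\Omega$, and $\bar u$ is the mean value of $u$.

\subsection{A semi-abstract result}\label{section-3.1}

We use the variational setting of \cite{BJM,BrMa,Zi}. Let
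\[
\K=\{u\in C(\overline\Omega)\colon\Lip(u)\leq1\},\qquad\K^+=\{u\in\K\colon u\geq0\},
\]
with the topology of uniform convergence. Every $u\in\K$ satisfies $\max u-\min u\leq D$. By the Ascoli--Arzel\`a theorem, closed bounded subsets of $\K$ are compact, and $L^1$-convergence in $\K$ implies uniform convergence. Set
\[
\Psi(u)=\int\bigl(1-\sqrt{1-|\nabla u|^2}\bigr)\quad(u\in\K),\qquad I(u)=\Psi(u)-\int aG(u)\quad(u\in\K^+).
\]
The functional $\Psi$ is convex and lower semicontinuous, and
\begin{equation}\label{eq-Psi}
\tfrac12\|\nabla u\|_2^2\leq\Psi(u)\leq|\Omega|,\qquad\Psi(u\wedge v)+\Psi(u\vee v)=\Psi(u)+\Psi(v),
\end{equation}
where $\wedge$ and $\vee$ denote the pointwise minimum and maximum.

The following lemma is a variational relative of the theorem of Bereanu and Mawhin \cite{BeMa} on non-ordered lower and upper solutions. Its proof uses the standard proximal gradient step of convex optimization. The combination of order, descent and connectedness goes back to \cite{DH,Ho,LS}.

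\begin{lemma}\label{lem-abs}
Let $g$ be continuous with $g(0)=0$. Assume that there are numbers $0<\rho<r\leq s$ and a function $\hat u\in\K^+$ with $\min\hat u>s$ such that
\begin{itemize}
\item[$(H_1)$] $I(\rho)<\inf\{I(u)\colon u\in\K^+,\ \bar u=r\}$;
\item[$(H_2)$] $I(\hat u)<\inf\{I(u)\colon u\in\K^+,\ \min u=s\}$.
\end{itemize}
Then \eqref{eq-main} has a solution $u\geq0$ with $\max u\geq\rho$ and $\min u\leq\max\hat u$.
\end{lemma}

\begin{proof}
Put $M=\max\hat u$ and
\[
Z=\{u\in\K^+\colon\max u\geq\rho,\ \min u\leq M\}.
\]
This set is compact, because its elements take values in $[0,M+D]$. We first look for $u\in Z$ such that
\begin{equation}\label{eq-VI}
\Psi(v)-\Psi(u)\geq\int a\,g(u)(v-u)\quad\text{for every }v\in\K.
\end{equation}
In Steps 1 and 2 we assume that $g$ is Lipschitz on $[0,+\infty)$, with constant $L$.

\smallskip\noindent
\textit{Step 1. An order-preserving descent map.}
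Let $b=1+L|a|$. For $u\in\K^+$ and $v\in\K$ define
\[
Q_u(v)=\Psi(v)-\int a\bigl[G(u)+g(u)(v-u)\bigr]+\frac12\int b(v-u)^2.
\]
Up to a term independent of $v$, this equals
\[
\Psi(v)+\frac12\int bv^2-\int h_uv,\qquad h_u=bu+a\,g(u).
\]
Thus $Q_u$ is coercive, lower semicontinuous and strictly convex on $\K$. Let $Pu$ be its unique minimizer. Clearly $P0=0$.

Let $u_1,u_2\in\K^+$, and write $v_i=Pu_i$ and $h_i=h_{u_i}$. If $u_1\leq u_2$, then $h_1\leq h_2$ by the choice of $b$, and \eqref{eq-Psi} gives
\[
Q_{u_1}(v_1\wedge v_2)-Q_{u_1}(v_1)+Q_{u_2}(v_1\vee v_2)-Q_{u_2}(v_2)=\int(h_1-h_2)(v_1-v_2)^+\leq0.
\]
By uniqueness of the minimizer, $v_1\wedge v_2=v_1$. Hence $P$ preserves the order, and in particular it maps $\K^+$ into itself.

For arbitrary $u_1,u_2\in\K^+$, strong convexity gives $Q_{u_i}(v)-Q_{u_i}(v_i)\geq\frac12\int b(v-v_i)^2$ for all $v\in\K$. Adding the inequality for $i=1$, $v=v_2$ to the one for $i=2$, $v=v_1$, we find
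\[
\int b(v_1-v_2)^2\leq\int(h_1-h_2)(v_1-v_2)\leq2\int b\,|u_1-u_2|\,|v_1-v_2|.
\]
So $\int b(v_1-v_2)^2\leq4\int b(u_1-u_2)^2$. Since $1\leq b\in L^1(\Omega)$, the map $P$ is continuous.

Next, $Q_u(u)=I(u)$, and Taylor's formula gives $I(v)\leq Q_u(v)-\frac12\|v-u\|_2^2$ for $v\in\K^+$. By convexity, $Q_u\leq Q_u(u)$ on the segment $[u,Pu]$. Hence
\begin{equation}\label{eq-descent}
I(v)\leq I(u)-\tfrac12\|v-u\|_2^2\quad\text{for every }v\in[u,Pu].
\end{equation}

Finally, a fixed point $u$ of $P$ satisfies \eqref{eq-VI}. Indeed, for $v\in\K$ and $\vartheta\in(0,1)$,
\[
0\leq Q_u(u+\vartheta(v-u))-Q_u(u)\leq\vartheta\Bigl[\Psi(v)-\Psi(u)-\int a\,g(u)(v-u)\Bigr]+O(\vartheta^2).
\]

\smallskip\noindent
\textit{Step 2. A trajectory which stays in $Z$.}
By \eqref{eq-descent}, $I\leq I(\rho)$ on the polygonal path through $\rho,P\rho,P^2\rho,\dots$ By $(H_1)$, this path never meets the set $\{\bar u=r\}$. Likewise, by $(H_2)$, the path through $\hat u,P\hat u,\dots$ never meets $\{\min u=s\}$. Therefore
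\begin{equation}\label{eq-trap}
\overline{P^k\rho}<r\qquad\text{and}\qquad\min P^k\hat u>s\qquad\text{for every }k\geq0.
\end{equation}
We now consider the trajectories of the constant functions, and set
\begin{align*}
U_0&=\{c\geq0\colon\max P^nc<\rho\text{ for some }n\geq0\},\\
U_1&=\{c\geq0\colon\min P^nc>M\text{ for some }n\geq0\}.
\end{align*}
These sets are open in $[0,+\infty)$, with $0\in U_0$ and $M+1\in U_1$. If $c\in U_0$, then for some $n$ we have $P^{n+k}c\leq P^k\rho$ for all $k$. By \eqref{eq-trap}, the mean of $P^jc$ is less than $r$ for all large $j$. If $c\in U_1$, comparison with $\hat u$ shows that this mean is greater than $s\geq r$ for all large $j$. So $U_0$ and $U_1$ are disjoint.

By connectedness, there is $c\geq0$ which belongs to neither set. Then $u_n=P^nc\in Z$ for every $n$. As $I$ is bounded on $Z$, inequality \eqref{eq-descent} gives $\sum_n\|u_{n+1}-u_n\|_2^2<+\infty$. Hence any cluster point $u\in Z$ of $(u_n)$ is a fixed point of $P$, and so it satisfies \eqref{eq-VI}.

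\smallskip\noindent
\textit{Step 3. Continuous nonlinearities.}
Choose Lipschitz functions $g_k$ with $g_k(0)=0$ and $g_k\to g$ uniformly on $[0,M+D]$. All the functions occurring in $(H_1)$ and $(H_2)$ take values in this interval, and the corresponding functionals $I_k$ converge to $I$ uniformly on the set of such functions. So $(H_1)$ and $(H_2)$ hold for $I_k$ when $k$ is large. Step 2 gives $u_k\in Z$ satisfying \eqref{eq-VI} with $g_k$ in place of $g$. A subsequence converges to some $u\in Z$, which satisfies \eqref{eq-VI} by the lower semicontinuity of $\Psi$.

\smallskip\noindent
\textit{Step 4. Regularity.}
Put $h=a\,g(u)$. The choice $v=u\pm1$ in \eqref{eq-VI} gives $\int h=0$, and \eqref{eq-VI} says that $u$ minimizes $\Psi(v)-\int hv$ on $\K$. It suffices to find $z$ with $\Lip(z)<1$ and
\begin{equation}\label{eq-lin}
\int\frac{\nabla z\cdot\nabla\phi}{\sqrt{1-|\nabla z|^2}}=\int h\phi\quad\text{for every Lipschitz }\phi.
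\end{equation}
Indeed, such a $z$ is a minimizer too, by convexity. Since the integrand of $\Psi$ is strictly convex, $\nabla u=\nabla z$, and \eqref{eq-weak} follows.

If $N=1$, we identify $\Omega$ with $(0,T)$ and take $z'=y/\sqrt{1+y^2}$, where $y(x)=c-\int_0^xh$. Here $c=0$ in the Neumann case. In the periodic case, $c$ is chosen so that $\int_0^Tz'=0$.

If $N\geq2$ and $\Omega$ is a bounded convex domain, we apply \cite[Theorem~1.1]{Ma}. It states that, for every $h\in L^\infty(\Omega)$ with zero mean, \eqref{eq-lin} has a solution with $\|\nabla z\|_\infty<1$.

If $N\geq2$ and $\Omega$ is a torus, we use two results of Bartnik and Simon. Let $B\subset\R^N$ be a ball, let $h\in L^\infty(B)$, and let $u$ minimize $\int_B(1-\sqrt{1-|\nabla v|^2}-hv)$ among the $1$-Lipschitz functions $v$ equal to $u$ on $\partial B$. A segment $[x,y]$ with $x\neq y$ is called \emph{light} if $|u(x)-u(y)|=|x-y|$. Then every light segment in $B$ extends to a light segment with both ends on $\partial B$ \cite[Theorem~3.2]{BS}. If there is no light segment, then $u\in C^1(B)$, $|\nabla u|<1$ in $B$, and $u$ solves the Euler--Lagrange equation weakly in $B$ \cite[Theorem~4.1 and Corollary~4.2]{BS}.

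The periodic lift of our $u$ has this minimizing property on every ball of a fixed small radius. A light segment would therefore extend to a whole line, which is impossible since $u$ is bounded. So $u$ is of class $C^1$ with $|\nabla u|<1$ on the compact torus. By a partition of unity, $z=u$ satisfies \eqref{eq-lin}.
\end{proof}

\subsection{Proof of Theorem~\ref{th-ex}}\label{section-3.2}

From now on we write $\kappa=\kappa_a$. This number enters the proof through the following identity.

\begin{lemma}\label{lem-kappa}
The minimum in \eqref{def-kappa} exists and is positive. Moreover, there are $w\in\K$ with $\min w=0$ and a bounded measurable function $\zeta\geq0$ on $[0,D]$ such that
\begin{equation}\label{eq-id}
\int a\,F(w)=\int_0^D\bigl(F'(y)-\kappa F(y)\bigr)\zeta(y)\,\mathrm dy\quad\text{for every }F\in C^1([0,D]).
\end{equation}
In particular, $\kappa\int_0^D\zeta=A$.
\end{lemma}

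\begin{proof}
The indicator function of $\{a>0\}$ is the a.e.\ limit of a bounded sequence of Lipschitz functions which are positive on $\overline\Omega$. Taking logarithms, we find a Lipschitz function $v$ with $\int ae^v>0$. The constraint in \eqref{def-kappa} is unaffected by adding constants to $v$, so we may assume $\min v=0$. By the Ascoli--Arzel\`a theorem, the minimum is then attained at some $v_0$ with $\min v_0=0$. By $(a_\#)$, $v_0$ is not constant, so $\kappa>0$. We also have
\begin{equation}\label{eq-max}
\int ae^{\kappa v}\leq0\quad\text{for every }v\in\K.
\end{equation}
Otherwise $(1-\varepsilon)\kappa v$ would satisfy the constraint in \eqref{def-kappa} for small $\varepsilon>0$. Hence $w=v_0/\kappa$ satisfies $\int ae^{\kappa w}=0$.

Define $m(y)=\int_{\{w>y\}}ae^{\kappa w}$. Since $0\leq w\leq D$, Fubini's theorem gives
\begin{equation}\label{eq-fub}
\int ae^{\kappa w}\theta(w)=\int_0^D\theta'(y)m(y)\,\mathrm dy\quad\text{for every }\theta\in C^1([0,D]).
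\end{equation}
If $\theta'\geq0$, then $w-\varepsilon\theta(w)\in\K$ for small $\varepsilon>0$. By \eqref{eq-max},
\[
\int ae^{\kappa w}\bigl(1-e^{-\varepsilon\kappa\theta(w)}\bigr)\geq0.
\]
Dividing by $\varepsilon\kappa$ and letting $\varepsilon\to0^+$, we see that the integrals in \eqref{eq-fub} are non-negative. Thus $m\geq0$ a.e. Now \eqref{eq-id} follows from \eqref{eq-fub} with $\theta(y)=F(y)e^{-\kappa y}$ and $\zeta(y)=m(y)e^{-\kappa y}$. The last assertion is the case $F\equiv1$.
\end{proof}

We apply Lemma~\ref{lem-abs}, with the number $s$ of \eqref{eq-crit}, or with $s=1$ if $(g_\infty')$ is assumed. Put $\|v\|_a^2=\int|a|v^2$. By $(a_+)$ and the Poincar\'e inequality (the Sobolev inequality if $N=1$), there is $C_P>0$ such that
\begin{equation}\label{eq-poinc}
\|u-\bar u\|_a^2\leq C_P\|\nabla u\|_2^2\quad\text{for every }u\in\K.
\end{equation}

\medskip\noindent
\textbf{Verification of $(H_1)$.}
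Let $H=\sqrt G$. This function is continuous and increasing, and $H(y)=o(y)$ as $y\to0^+$ by $(g_0)$. Fix $\varepsilon>0$ such that
\[
\Bigl(1+\frac{2\|a\|_1}{A}\Bigr)C_P\,\varepsilon^2\leq\frac12,
\]
and then $\delta>0$ such that $H(y)\leq\varepsilon y/16$ on $[0,\delta]$. Finally, choose $0<\sigma\leq\min\{\delta/4,s/2\}$ so small that $\max u\leq\delta$ whenever $u\in\K^+$ and $\bar u\leq2\sigma$.

We claim that there is $r\in[\sigma,2\sigma]$ such that
\begin{equation}\label{eq-good}
|H(y)-H(r)|\leq\varepsilon|y-r|\quad\text{for every }y\in[0,\delta].
\end{equation}
Consider the set of $r\in(0,4\sigma)$ such that $H(y)-H(r)>\varepsilon(y-r)$ for some $y\in(r,4\sigma]$. By the rising sun lemma of F.~Riesz, it is a disjoint union of intervals $(\alpha_j,\beta_j)$ with $\varepsilon(\beta_j-\alpha_j)\leq H(\beta_j)-H(\alpha_j)$. So its measure is at most $H(4\sigma)/\varepsilon\leq\sigma/4$. The same bound holds for the analogous set defined by the points $y<r$. Hence some $r\in[\sigma,2\sigma]$ satisfies \eqref{eq-good} for all $y\in[0,4\sigma]$. For $y\in[4\sigma,\delta]$ we have $y-r\geq y/2$, so $0\leq H(y)-H(r)\leq\varepsilon y/16\leq\varepsilon(y-r)$. This proves the claim.

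Let $u\in\K^+$ with $\bar u=r$, and put $\eta=H(u)-H(r)$. By \eqref{eq-good} and \eqref{eq-poinc}, $\|\eta\|_a^2\leq C_P\varepsilon^2\|\nabla u\|_2^2$. The inequalities of Young and Cauchy--Schwarz then give
\begin{align*}
\int aG(u)&=-AG(r)+2H(r)\int a\eta+\int a\eta^2\\
&\leq-\frac A2G(r)+\Bigl(1+\frac{2\|a\|_1}{A}\Bigr)\|\eta\|_a^2\leq-\frac A2G(r)+\frac12\|\nabla u\|_2^2.
\end{align*}
By \eqref{eq-Psi}, $I(u)\geq AG(r)/2>0$. Since $I(\rho)=AG(\rho)$, condition $(H_1)$ holds for $\rho\in(0,r)$ small enough. Note that $r\leq s$.

\medskip\noindent
\textbf{Verification of $(H_2)$.}
Put $\Delta=G(s+D)-G(s)$. If $u\in\K^+$ and $\min u=s$, then $0\leq G(u)-G(s)\leq\Delta$. Hence
\begin{equation}\label{eq-low}
I(u)\geq AG(s)-\|a^+\|_1\Delta.
\end{equation}
Let $w$ and $\zeta$ be as in Lemma~\ref{lem-kappa}, and consider the $C^1$ function
\[
\Phi(\tau)=\int_0^D\bigl(G(\tau+y)-G(s)\bigr)\zeta(y)\,\mathrm dy,\qquad\tau\geq s.
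\]
From \eqref{eq-Psi} and \eqref{eq-id}, with $F(y)=G(\tau+y)-G(s)$, we obtain
\[
I(\tau+w)\leq|\Omega|+AG(s)-\bigl(\Phi'(\tau)-\kappa\Phi(\tau)\bigr).
\]
In view of \eqref{eq-low}, condition $(H_2)$ holds with $\hat u=\tau+w$ as soon as $\tau>s$ and
\begin{equation}\label{eq-goal}
\Phi'(\tau)-\kappa\Phi(\tau)>E:=|\Omega|+\|a^+\|_1\Delta.
\end{equation}

Assume \eqref{eq-crit}, and suppose that \eqref{eq-goal} fails for every $\tau\in(s,t]$. Then $(\kappa\Phi+E)'\leq\kappa(\kappa\Phi+E)$ on this interval, so
\[
\kappa\Phi(t)+E\leq e^{\kappa(t-s)}\bigl(\kappa\Phi(s)+E\bigr).
\]
Since $\zeta\geq0$, $\kappa\int_0^D\zeta=A$ and $G$ is increasing, we have $\kappa\Phi(t)\geq A(G(t)-G(s))$ and $\kappa\Phi(s)\leq A\Delta$. As $E>0$ and $A+\|a^+\|_1=\|a^-\|_1$, it follows that
\[
A\bigl(G(t)-G(s)\bigr)<e^{\kappa(t-s)}\bigl(|\Omega|+\|a^-\|_1\Delta\bigr).
\]
This contradicts \eqref{eq-crit}. So $(H_2)$ holds, with $\max\hat u\leq t+D$.

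Assume instead $(g_\infty')$. Then
\[
\Phi'(\tau)-\kappa\Phi(\tau)=AG(s)+\int_0^D(g-\kappa G)(\tau+y)\,\zeta(y)\,\mathrm dy\to+\infty\quad\text{as }\tau\to+\infty,
\]
so \eqref{eq-goal} holds for large $\tau$.

\medskip\noindent
\textbf{Conclusion of the proof.}
Lemma~\ref{lem-abs} gives a solution $u\geq0$ with $u\not\equiv0$, and $\min u\leq t+D$ under \eqref{eq-crit}. It remains to show that $u$ is positive. We regard $u$ as a weak solution of the linear equation $\operatorname{div}(W\nabla u)+qu=0$, where
\[
W=(1-|\nabla u|^2)^{-1/2},\qquad q=a\,g(u)/u\quad(q=0\text{ where }u=0).
\]
We have $1\leq W\leq C$ and, by $(g_0)$, $|q|\leq C|a|$.

If $N=1$, the pair $(u,Wu')$ solves a linear first-order system with integrable coefficients. At a zero of $u$ both components vanish, because that point is an interior minimum or a Neumann endpoint. This would force $u\equiv0$.

If $N\geq2$, the Harnack inequality \cite[Theorem~8.20]{GT} shows that $u$ vanishes near each of its interior zeros. The same holds at a boundary zero. Indeed, a bounded convex domain is Lipschitz, so we can flatten the boundary by a bi-Lipschitz map and reflect $u$ evenly. By \eqref{eq-weak}, the reflected function solves a uniformly elliptic equation of the same form in a full neighborhood. Since $\overline\Omega$ is connected, $u$ has no zeros. \qed

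\subsection{Proof of Theorems~\ref{th-nonex}, \ref{th-iff} and~\ref{th-all}}\label{section-3.3}

We restore the parameter $\lambda$. We first exclude bounded solutions for small $\lambda$ (for $N=1$, compare \cite[Remark~2.4]{BFZ}).

\begin{lemma}\label{lem-bounded}
Let $g$ satisfy $(g_*)$ and be Lipschitz on $[0,M]$. For $\lambda>0$ small enough, \eqref{eq-main} has no positive solution with $\max u\leq M$.
\end{lemma}

\begin{proof}
Let $u$ be such a solution, let $L$ be the Lipschitz constant, and put $\eta=g(u)-g(\bar u)$. The choice $\phi=u-\bar u$ in \eqref{eq-weak} gives $\|\nabla u\|_2^2\leq\lambda\|g(u)\|_a\|u-\bar u\|_a$. By \eqref{eq-poinc},
\[
\|\eta\|_a\leq L\|u-\bar u\|_a\leq\lambda LC_P\|g(u)\|_a.
\]
The choice $\phi=1$ gives $Ag(\bar u)=\int a\eta\leq\|a\|_1^{1/2}\|\eta\|_a$. Therefore
\[
0<\|g(u)\|_a\leq\|a\|_1^{1/2}g(\bar u)+\|\eta\|_a\leq\lambda LC_P\Bigl(1+\frac{\|a\|_1}A\Bigr)\|g(u)\|_a,
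\]
which is impossible for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-nonex}]
The function $\psi(y)=e^{\kappa y}/g(y)$ is locally Lipschitz and non-decreasing on some half-line $[R,+\infty)$ with $R>0$. Suppose that $u$ is a solution with $\min u\geq R$. Taking $\phi=\psi(u)$ in \eqref{eq-weak}, we get
\[
\lambda\int ae^{\kappa u}=\int\frac{\nabla u\cdot\nabla(\psi(u))}{\sqrt{1-|\nabla u|^2}}\geq0.
\]
Since $\Lip(\kappa u)<\kappa$, this contradicts \eqref{def-kappa}. So, for any $\lambda>0$, all positive solutions satisfy $\max u\leq R+D$. Lemma~\ref{lem-bounded} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-iff}]
Let $R$ be as in $(g_\nearrow)$.

(i)$\Rightarrow$(ii). Condition $(g_\infty)$ is preserved when $g$ is replaced by a comparable function. By Theorem~\ref{th-ex}, it is enough to show that (i) implies $(g_\infty)$. Suppose that the supremum in $(g_\infty)$ is a finite number $C$. For $R+D\leq s\leq t$ we have
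\[
g(t)\leq\int_{s-D}^{t+1}g\leq Ce^{\kappa(t-s+D+1)}\bigl(1+Dg(s)\bigr)\leq C'e^{\kappa(t-s)}g(s),
\]
because $g(s)\geq g(R)>0$. Moreover, $g(s)e^{-\kappa s}$ lies between two positive constants for $s\in[1,R+D]$. So the supremum in (i) is finite.

(ii)$\Rightarrow$(i). Suppose that the supremum in (i) is a finite number $C$. Define
\[
\tilde g(u)=g(R)\frac{u^2}{R^2}\quad(0\leq u\leq R),\qquad\tilde g(u)=\min_{y\in[R,u]}g(y)e^{\kappa(u-y)}\quad(u\geq R).
\]
On $[R,+\infty)$ we have $g/C\leq\tilde g\leq g$, and $\tilde g(u)e^{-\kappa u}$ is non-increasing. Also, $\tilde g$ is non-decreasing. Indeed, if $R\leq u\leq v$ and $y\in[R,v]$, then $g(y)e^{\kappa(v-y)}\geq g(y')e^{\kappa(u-y')}$ with $y'=\min\{y,u\}$. Thus
\[
0\leq\log\tilde g(v)-\log\tilde g(u)\leq\kappa(v-u)\quad\text{for }R\leq u\leq v,
\]
and $\tilde g$ is locally Lipschitz. It is comparable with $g$ and satisfies $(g_*)$ and $(g_0)$. By Theorem~\ref{th-nonex}, (ii) fails.
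\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
If \eqref{eq-all} holds, then condition (i) of Theorem~\ref{th-iff} holds for every weight, as we see by taking $t=s+1$.

If \eqref{eq-all} fails, then by $(g_\nearrow)$ there are $C\geq1$ and $R'\geq R$ such that $g(y+D)\leq Cg(y)$ for $y\geq R'$. Choose a bounded weight with $\|a^-\|_1>C\|a^+\|_1>0$. A solution with $\min u\geq R'$ would satisfy
\[
0=\int a\,g(u)\leq g(\min u)\bigl(C\|a^+\|_1-\|a^-\|_1\bigr)<0.
\]
So all positive solutions are bounded by $R'+D$. By Lemma~\ref{lem-bounded}, there are none for small $\lambda$.
\end{proof}

\begin{remark}[Symmetry]\label{rem-sym}
The map $P$ commutes with every isometry of $\Omega$ which preserves $a$, and the trajectory found in Step 2 starts from a constant. So the solution given by Theorem~\ref{th-ex} is invariant under all these isometries. In particular, it is radial if $\Omega$ is a ball and $a$ is radial. Theorem~\ref{th-nonex} excludes the non-symmetric solutions as well.
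\end{remark}

\begin{remark}[The critical order of magnitude]\label{rem-crit}
We do not claim a necessary and sufficient condition for every individual pair $(a,g)$. When $g(u)\sim e^{\kappa u}$, the answer depends on lower order terms. For example, $g(u)=e^{\kappa u}-1-\kappa u$ satisfies $(g_\infty')$, since $g-\kappa G=\kappa^2u^2/2$. On the other hand, Theorem~\ref{th-nonex} applies if $g(u)=e^{\kappa u}$ for large $u$.

More generally, let $g$ be locally Lipschitz and satisfy $(g_*)$ and $(g_0)$, and suppose that $\Theta=g-\kappa G$ is eventually monotone. Since $\Theta'=e^{\kappa u}(ge^{-\kappa u})'$ a.e., our results decide solvability for all $\lambda$ unless $\Theta$ increases to a finite limit.

In that remaining case solvability can fail, even if $g'>\kappa g$ for large $u$. Let $N=1$ and $g(u)=e^{\kappa u}-e^{-2\kappa u}$ for $u\geq1$. Let $u$ be a solution with $\lambda\leq1$ and $m=\min u\geq1$. Integrating the equation from a zero of $u'$, we get $|u'|/\sqrt{1-(u')^2}\leq Ce^{\kappa m}$. Hence, with $C,c>0$ independent of $u$ and $\lambda$,
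\[
\Lip(\log g(u))\leq\kappa\bigl(1+Ce^{-3\kappa m}\bigr)\bigl(1-ce^{-2\kappa m}\bigr).
\]
For large $m$ the right-hand side is less than $\kappa$. Since $\int a\,g(u)=0$, this contradicts \eqref{def-kappa}. So the solutions are uniformly bounded for $\lambda\leq1$, and by Lemma~\ref{lem-bounded} there is no positive solution for small $\lambda$.
\end{remark}

\end{document}
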